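\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Csym}{C_{\mathrm{sym}}}
\newcommand{\rel}[1]{\lVert #1\rVert}

\begin{document}
\title{Sharp Capacity Theorems for Index Coding\\ with Bounded Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each message in an index coding problem interferes with at most $k$ receivers. The symmetric rate $1/(k+1)$ is then achievable by zero forcing. This paper determines exactly how much more can be guaranteed when no three messages form an acyclic set. The infimum of the symmetric capacity over all such problems, with any number of messages and with nonlinear codes allowed, is the root of $\delta=(1-\delta)^k$. It equals $(3-\sqrt5)/2$ for $k=2$ and is asymptotic to $(\ln k)/k$. More generally, if the conflicts among the receivers lacking any one message can be covered by $c$ of those receivers, the infimum is the root of $(c+1)\delta=(1-\delta)^{k-c}$. Achievability follows from a new inner bound for centralized and distributed index coding, which is expressed through independence polynomials and uses generic subspaces of a tensor product. The converse is a contraction argument that needs only Shannon-type inequalities. The two bounds also give the asymptotic capacity of almost all problems in a family indexed by graphs. For these problems the capacity is about $\ln k$ times the best rate obtainable by time sharing among linear codes of any fixed block length.
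\end{abstract}

\section{Introduction}\label{sec:intro}

In index coding, $n$ messages are broadcast to $n$ receivers, each of which wants one message and already knows some of the others. The messages may be held by one server or spread over several. The capacity is known for small $n$ and for various structured families, but few sharp statements apply to problems of arbitrary size and arbitrary global structure. In this paper we ask what rate is guaranteed by the local pattern of interference alone. We answer this question exactly for a two-parameter family of classes that together contain every index coding problem.

\subsection{Background}

Index coding was introduced by Birk and Kol \cite{BK}. The basic converse is the maximum acyclic induced subgraph (MAIS) bound \cite{BBJK}, which is strengthened by the polymatroidal (PM) bound \cite{BKL11,ABKSW}. Composite coding meets the PM bound for all centralized problems with up to five messages \cite{ABKSW}. For the distributed problem, first studied in \cite{OHL}, Liu, Sadeghi, Arbabjolfaei, and Kim \cite{LSAK} developed general forms of both bounds and found the sum-capacity of all four-message problems with equal link capacities. They also pointed out that composite coding is not optimal in general, and asked which problems require non-Shannon inequalities.

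For large $n$, the problems that admit symmetric rate $1/2$ are well understood \cite{BKL13,MCJ}. Much less is known just below this rate. A problem with no acyclic set of three messages has MAIS bound at least $1/2$, yet its capacity can be smaller. Internal conflicts \cite{MCJ,Jafar} and generalized alignment chains \cite{LS} give converses for such problems. The case of two interfering messages per receiver is already delicate. The five-cycle has capacity $2/5$, and Sun and Jafar \cite{SJ} found an example with linear capacity $5/13$. To our knowledge, it was not known how low such examples can go, or whether they can approach the rate $1/3$ of a maximum distance separable (MDS) code.

On the achievability side, MDS codes \cite{BK} and their transposes give rate $1/(k+1)$ when there are at most $k$ interfering messages per receiver, or at most $k$ affected receivers per message. Graph coloring sometimes does better. In particular, the bound of Martinsson \cite{Martinsson} on the fractional chromatic number of triangle-free degenerate graphs gives a constant multiple of $(\ln k)/k$ when the conflicts form a triangle-free graph.

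\subsection{Contributions}

For integers $0\le c<k$, let $\delta(k,c)$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:delta}
(1-\delta)^{k-c}=(c+1)\,\delta .
\end{equation}
In Section~\ref{sec:model} we define a class $\Pc(k,c)$ of problems. Informally, each message interferes with at most $k$ receivers, and after $c$ of them are removed no two of the others are in conflict. Receivers that see identical interference may be counted once. Our main result, Theorem~\ref{thm:main}, is that the symmetric capacity satisfies
\[
\inf_{\Pc(k,c)}\Csym=\delta(k,c).
\]
No restriction is placed on the codes, and the value is attained in the limit by vector linear codes over any finite field.

In Section~\ref{sec:inner} we prove an inner bound for every index coding problem (Theorem~\ref{thm:inner}) and extend it to multiple servers. The broadcast space is a tensor product with one factor for each conflict, and each receiver listens to a generic subspace of its own factors. Subspaces of this kind are studied in connection with the quantum Lov\'asz local lemma \cite{AKS}. We use the extension of Shearer's bound \cite{Shearer} to subspaces due to Sattath, Morampudi, Laumann, and Moessner \cite{SMLM}. We also need a finite-field statement closely related to the theorem of He, Li, Sun, and Zhang \cite{HLSZ} that this bound is tight. Both are proved below. What is new here is their use as index codes.

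In Section~\ref{sec:outer} we prove the matching outer bound (Theorem~\ref{thm:outer}). The extremal problems are modeled on Zykov's triangle-free graphs \cite{Zykov}. The proof tracks a potential, suggested by Harder--Narasimhan filtrations \cite{HN}, that contracts at each level of the construction.

In Section~\ref{sec:capacity} we combine the two bounds. For $k=2$, no symmetric capacity lies strictly between $1/3$ and $(3-\sqrt5)/2\approx0.382$. We also exhibit a family in which almost all problems have capacity $\delta(k,0)+o(1)$, whereas linear codes of bounded block length achieve at most $1/(k+1)+o(1)$ (Theorem~\ref{thm:typical}). Section~\ref{sec:conclusion} describes what remains open.

We write $[n]=\{1,\dots,n\}$. For a subspace $U$ of a given ambient space $E$, its relative dimension is $\rel{U}=\dim U/\dim E$. For a family of subspaces $U_a$ we write $U_S=\sum_{a\in S}U_a$.

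\section{System Model and Classes of Problems}\label{sec:model}

We follow the model of \cite{LSAK}. There are $n$ independent uniform messages $x_1,\dots,x_n$. Receiver $i$ wants $x_i$ and knows the messages indexed by $A_i\subseteq[n]\setminus\{i\}$. Its interfering messages are indexed by $B_i=[n]\setminus(A_i\cup\{i\})$. If $j\in B_i$, we say that receiver $i$ \emph{lacks} message $j$.

For each $J\subseteq[n]$, a server holding the messages in $J$ broadcasts to all receivers over a noiseless link of capacity $C_J$. A rate tuple $(R_1,\dots,R_n)$ is achievable if, for every $\epsilon>0$, there are an integer $r$ and a code with error probability at most $\epsilon$ in which message $i$ has at least $rR_i$ bits and server $J$ sends at most $rC_J$ bits. The capacity region is the closure of the set of achievable tuples, and $\Csym$ is the largest $R$ such that $(R,\dots,R)$ lies in it. Unless stated otherwise, problems are centralized, so that $C_{[n]}=1$ and all other capacities are zero.

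A \emph{linear code} of length $D$ over a finite field $\F$ consists of matrices $G_i\in\F^{D\times t_i}$ and $H_i\in\F^{t_i\times D}$ such that
\begin{equation}\label{eq:linear}
H_iG_i=I,\qquad H_iG_j=0\quad\text{for all } j\in B_i .
\end{equation}
The messages are $x_i\in\F^{t_i}$ and the server sends $y=\sum_jG_jx_j$. Receiver $i$ computes $H_iy$ and subtracts the terms it knows. The rates are $t_i/D$, and the closure of the set of such tuples is the \emph{linear capacity region} over $\F$. A linear code over an extension of $\F$ is also a linear code over $\F$ with the same rates.

\begin{definition}[Grouping and conflict graph]
A \emph{receiver grouping} is a map $\tau$ from $[n]$ onto a set $T$ of groups such that $\tau(i)=\tau(i')$ implies $B_i=B_{i'}$. The set of groups that lack message $j$ is
\[
L_j=\{\tau(i): j\in B_i\}.
\]
The \emph{conflict graph} $\Gamma$ is the undirected graph on $T$ in which, for every $j$, the vertex $\tau(j)$ is joined to all vertices of $L_j$.
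\end{definition}

Since $j\notin B_j$, we have $\tau(j)\notin L_j$, so $\Gamma$ has no loops. The identity map is always a grouping, which we call trivial.

\begin{definition}[The class $\Pc(k,c)$]
A problem belongs to $\Pc(k,c)$ if it has a grouping such that, for every message $j$, we have $|L_j|\le k$ and the induced graph $\Gamma[L_j]$ has a vertex cover of size at most $c$.
\end{definition}

The second condition holds automatically when $c=k-1$, so every problem belongs to some class. The case $c=0$ has a familiar meaning.

\begin{remark}\label{rem:triple}
Call $(i,j,\ell)$ an \emph{acyclic triple} if $j,\ell\in B_i$ and $\ell\in B_j$. Such a triple exists exactly when the side information graph has an acyclic induced subgraph on three vertices, and it forces $\Csym\le1/3$ \cite{BBJK}. For any grouping, there is no acyclic triple if and only if every $L_\ell$ is independent in $\Gamma$. Indeed, an acyclic triple gives adjacent groups $\tau(i),\tau(j)\in L_\ell$. Conversely, an edge inside $L_\ell$ has the form $\{\tau(i),\tau(j)\}$ with $j\in B_i$, and then $(i,j,\ell)$ is an acyclic triple.
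\end{remark}

\begin{example}\label{ex:family}
Given a graph $H$, define the problem $\Qc_k(H)$ as follows. There is one message $(a,S)$ for each vertex $a$ and each independent set $S$ of at most $k$ neighbors of $a$, including $S=\emptyset$. Receiver $(a,S)$ lacks message $(a',S')$ if and only if $a\in S'$. Under the grouping $\tau(a,S)=a$, the conflict graph is $H$ and $L_{(a,S)}=S$. Hence $\Qc_k(H)\in\Pc(k,0)$ for every $H$.
\end{example}

\section{An Inner Bound from Tensor Products}\label{sec:inner}

\subsection{The Achievable Rates}

Fix a problem and a grouping. For weights $\lambda=(\lambda_a,a\in T)$ and $S\subseteq T$, define the independence polynomial
\[
q_S(\lambda)=\sum_{\substack{I\subseteq S\\ I\text{ independent in }\Gamma}}(-1)^{|I|}\prod_{a\in I}\lambda_a .
\]
Let $N[a]$ consist of $a$ and its neighbors in $\Gamma$. Then $q_\emptyset=1$ and
\begin{equation}\label{eq:rec}
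q_S=q_{S\setminus\{a\}}-\lambda_a\,q_{S\setminus N[a]},\qquad a\in S .
\end{equation}

\begin{theorem}\label{thm:inner}
Let $\lambda\in(0,1)^T$ satisfy $q_S(\lambda)>0$ for all $j\in[n]$ and all $S\subseteq L_j$. Then the tuple
\begin{equation}\label{eq:inner}
R_j=\min\{\lambda_{\tau(j)},\,q_{L_j}(\lambda)\},\qquad j\in[n],
\end{equation}
lies in the linear capacity region over every finite field.
\end{theorem}

\begin{example}
If there is no acyclic triple, the hypothesis holds for every $\lambda$, and \eqref{eq:inner} becomes
\[
R_j=\min\Big\{\lambda_{\tau(j)},\ \prod_{b\in L_j}(1-\lambda_b)\Big\}.
\]
For comparison, activate each group $a$ independently with probability $\lambda_a$, and serve message $j$ when its own group is active and no group in $L_j$ is. That scheme achieves the product of the two terms. Theorem~\ref{thm:inner} replaces the product by the minimum.
\end{example}

\subsection{The Coding Scheme}

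Fix a characteristic $p$. By continuity we may assume that $\lambda$ is rational. Let $d$ be a multiple of the common denominator $d_0$ of its entries.

Let $\Ec$ be the set of all vertices and edges of $\Gamma$, and let $\Ec_a$ consist of the vertex $a$ and the edges at $a$. Thus $\Ec_a$ and $\Ec_b$ are disjoint whenever $b\notin N[a]$. For a field $\F$ of characteristic $p$, put
\[
E=\bigotimes_{e\in\Ec}\F^d,\qquad E_a=\bigotimes_{e\in\Ec_a}\F^d,\qquad E^a=\bigotimes_{e\notin\Ec_a}\F^d,
\]
so that $E=E_a\otimes E^a$. A \emph{placement of size $d$} assigns to each $a\in T$ a subspace
\[
U_a=K_a\otimes E^a,\qquad K_a\subseteq E_a,\quad \dim K_a\le\lambda_a\dim E_a .
\]
The first lemma says that, in every placement, the groups lacking a message leave some room.

\begin{lemma}[cf.\ \cite{Shearer,SMLM}]\label{lem:room}
Under the hypothesis of Theorem~\ref{thm:inner}, every placement over every field satisfies $1-\rel{U_{L_j}}\ge q_{L_j}$ for all $j$.
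\end{lemma}

\begin{IEEEproof}
Write $u_S=1-\rel{U_S}$. Let $a\in S$ and $S_0=S\setminus N[a]$. Then $U_{S_0}=E_a\otimes W$ for some $W\subseteq E^a$. The image of $U_a$ in $E/U_{S_0}$ is $K_a\otimes(E^a/W)$, whose dimension is at most $\lambda_au_{S_0}\dim E$. Its image in $E/U_{S\setminus\{a\}}$ is no larger. Therefore
\begin{equation}\label{eq:urec}
u_S\ge u_{S\setminus\{a\}}-\lambda_au_{S_0}.
\end{equation}
For $S\subseteq L_j$ put $\rho_S=u_S/q_S$. We show by induction on $|S|$ that $\rho_S\ge\rho_{S\setminus\{a\}}$ for all $a\in S$. The induction hypothesis gives $\rho_{S_0}\le\rho_{S\setminus\{a\}}$. By \eqref{eq:urec} and \eqref{eq:rec},
\[
u_S\ge\rho_{S\setminus\{a\}}\big(q_{S\setminus\{a\}}-\lambda_aq_{S_0}\big)=\rho_{S\setminus\{a\}}\,q_S .
\]
It follows that $\rho_{L_j}\ge\rho_\emptyset=1$.
\end{IEEEproof}

Every admissible $K_a$ is the column space of a matrix $M_a$ with $\dim E_a$ rows and $\lambda_a\dim E_a$ columns. Let $r_d(S)$ be the value of $\rel{U_S}$ when the entries of all the $M_a$ are independent indeterminates over $\F_p$. The dimension of $U_S$ is the rank of a matrix whose entries are linear in these indeterminates. This gives three facts.
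\begin{enumerate}
\item[(G1)] Every placement of size $d$ in characteristic $p$ has $\rel{U_S}\le r_d(S)$.
\item[(G2)] If the $M_a$ are independent and uniform over $\F_Q$, where $Q$ is a power of $p$, then $\rel{U_S}=r_d(S)$ for all $S$ with probability tending to one as $Q\to\infty$. This is the Schwartz--Zippel lemma applied to one nonzero minor for each $S$.
\item[(G3)] $r_{dm}(S)\ge r_d(S)$ for all $m\ge1$. Indeed, tensoring every factor with $\F^m$ turns a placement of size $d$ into one of size $dm$ with the same relative dimensions.
\end{enumerate}
Put $r(S)=\sup_dr_d(S)$, where $d$ ranges over the multiples of $d_0$. The second lemma says that a generic subspace makes full use of the room left by its neighbors.

\begin{lemma}\label{lem:generic}
If $a$ is adjacent to every vertex of $L\subseteq T$, then
\[
r(L\cup\{a\})\ge r(L)+\min\{\lambda_a,\,1-r(L)\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:generic}. The idea is easiest to see when $L$ is independent. For each $b\in L$, split the factor of the edge $\{a,b\}$ into complementary subspaces of relative dimensions $\lambda_b$ and $1-\lambda_b$. Use the first to define $U_b$, and take $U_a$ inside the tensor product of the second ones. Then $U_a\cap U_L=0$. Different messages call for different placements of this kind, but by (G1) a generic placement does as well as all of them at once.

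\begin{IEEEproof}[Proof of Theorem~\ref{thm:inner}]
Let $\epsilon>0$.

\textbf{Choice of subspaces.} By (G3), there is a single $d$ with $r_d(S)\ge r(S)-\epsilon$ for all $S\subseteq T$. By (G2), over a large finite extension $\F$ of the given field there is a placement with $\rel{U_S}=r_d(S)$ for all $S$. Let $D=\dim E$, regard $E$ as the space of row vectors of length $D$, and set
\[
t_j=\dim(U_{\tau(j)}+U_{L_j})-\dim U_{L_j}.
\]
Since $\tau(j)$ is adjacent to all of $L_j$, Lemmas~\ref{lem:generic} and~\ref{lem:room} give
\[
\frac{t_j}{D}\ge r(L_j\cup\{\tau(j)\})-\epsilon-r(L_j)\ge\min\{\lambda_{\tau(j)},q_{L_j}\}-\epsilon .
\]

\textbf{Encoding.} Let the rows of $H_j$ be $t_j$ vectors of $U_{\tau(j)}$ that are linearly independent modulo $U_{L_j}$. There is then a matrix $G_j$ with $H_jG_j=I$ and $uG_j=0$ for all $u\in U_{L_j}$. The server sends $\sum_jG_jx_j$.

\textbf{Decoding.} If $j\in B_i$, then $\tau(i)\in L_j$. The rows of $H_i$ therefore lie in $U_{L_j}$, and $H_iG_j=0$. Thus \eqref{eq:linear} holds. Letting $\epsilon\to0$ completes the proof.
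\end{IEEEproof}

\subsection{Symmetric Rates and Multiple Servers}

\begin{corollary}\label{cor:sym}
For every problem in $\Pc(k,c)$, the symmetric rate $\delta(k,c)$ lies in the linear capacity region over every finite field.
\end{corollary}

\begin{IEEEproof}
Take $\lambda_a=\delta=\delta(k,c)$ for all $a$. After enlarging a vertex cover if necessary, we can partition $L_j$ into an independent set $I$ with $|I|\le k-c$ and a set $V$ with $|V|\le c$. We claim that for all $S\subseteq L_j$,
\[
1\ge q_S\ge(1-\delta)^{|S\cap I|}-\delta|S\cap V|\ge(1-\delta)^{k-c}-c\delta=\delta .
\]
If $S\subseteq I$, then $q_S=(1-\delta)^{|S|}$. Otherwise apply \eqref{eq:rec} with $a\in S\cap V$, and use induction on $|S|$, which gives $0<q_{S\setminus N[a]}\le1$. Theorem~\ref{thm:inner} now yields $R_j=\delta$.
\end{IEEEproof}

\begin{remark}\label{rem:lll}
Theorem~\ref{thm:inner} also tolerates conflicts that have no small vertex cover. Suppose that $|L_j|\le k$ and that $\Gamma[L_j]$ has maximum degree at most $\Delta$ for all $j$. For $0<y<1$, take $\lambda_a=y(1-y)^\Delta$. Induction with \eqref{eq:rec} gives $q_S/q_{S\setminus\{a\}}\ge1-\lambda_a(1-y)^{-\Delta}=1-y$ for $S\subseteq L_j$. Hence $\Csym\ge\min\{y(1-y)^\Delta,(1-y)^k\}$. With $y=(\ln k-\ln\ln k)/k$, this is $(1-o(1))(\ln k)/k$ whenever $\Delta=o(k/\ln k)$.
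\end{remark}

In a distributed problem, server $J$ can apply Theorem~\ref{thm:inner} to the subproblem induced by $J$, and the rates contributed by different servers add. This locates the whole capacity region within a factor that depends neither on $n$ nor on the link capacities.

\begin{corollary}\label{cor:dist}
Consider a distributed problem with side information in $\Pc(k,c)$ and arbitrary link capacities. Let $\mathcal B$ be the set of nonnegative tuples with $R_i\le\sum_{J\ni i}C_J$ for all $i$. Then the capacity region $\mathcal C$ satisfies
\[
\delta(k,c)\,\mathcal B\subseteq\mathcal C\subseteq\mathcal B .
\]
\end{corollary}

\begin{IEEEproof}
The second inclusion is the cut-set bound. For the first, restricting a grouping to $J$ can only shrink the sets $L_j$ and the conflict graph. The subproblem induced by $J$ is therefore in $\Pc(k,c)$. By Corollary~\ref{cor:sym}, server $J$ can deliver rate $\delta(k,c)C_J$ to every receiver in $J$.
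\end{IEEEproof}

\section{A Matching Outer Bound}\label{sec:outer}

\subsection{Preliminaries}

For a set function $g$, write $g(S\mid P)=g(S\cup P)-g(P)$, and abbreviate $\{i\}$ to $i$. We use the PM bound in the following form. The function $g(S)$ is a limit of normalized conditional entropies of the broadcast given the messages outside $S$.

\begin{proposition}[\cite{BKL11,ABKSW,LSAK}]\label{prop:pm}
If $(R_1,\dots,R_n)$ is achievable for a centralized problem, then there is a nondecreasing submodular function $g:2^{[n]}\to[0,1]$ with $g(\emptyset)=0$ such that $R_i\le g(i\mid B_i)$ for all $i$.
\end{proposition}

For such a function, $g(S\mid P)$ is nonnegative, nondecreasing in $S$, and nonincreasing in $P$.

\subsection{The Extremal Problems}

Fix $0\le c<k$, and write $\ell=k-c$ and $\delta=\delta(k,c)$.

\begin{definition}[The problems $Z_h$]
The problem $Z_0$ has one message. To form $Z_{h+1}$, take $\ell$ disjoint copies $Z^1,\dots,Z^\ell$ of $Z_h$, in which receivers know all messages of the other copies. For each $v=(v_1,\dots,v_\ell)\in Z^1\times\dots\times Z^\ell$, add messages $w_0(v),\dots,w_c(v)$. The new receivers know all old messages, and the receivers that lack $w_s(v)$ are exactly
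\[
v_1,\dots,v_\ell,\quad w_0(v),\dots,w_{s-1}(v).
\]
\end{definition}

Under the trivial grouping, the set $L_j$ is fixed when message $j$ is created, and no later step joins two existing vertices. In particular, $v_1,\dots,v_\ell$ remain pairwise nonadjacent. Hence $Z_h\in\Pc(k,c)$.

\begin{theorem}\label{thm:outer}
The symmetric capacity of $Z_h$ is at most $\delta+\big(1-(c+1)\delta\big)^h$.
\end{theorem}

\begin{IEEEproof}
Let $R$ be an achievable symmetric rate, and take $g$ from Proposition~\ref{prop:pm}. Throughout, $[n]$ and the sets $B_i$ refer to the whole problem $Z_h$. For $i\in[n]$ and $P\subseteq[n]$, put
\[
f(i,P)=g(i\mid B_i\cup P)-\delta\,g([n]\mid P).
\]
Define the potential of a nonempty set $Z\subseteq[n]$ by
\[
\varphi(Z)=\max_\pi\ \min_{i\in Z}\ \Ex_{P\sim\pi}\,f(i,P),
\]
where $\pi$ ranges over probability distributions on the subsets of $[n]$. Clearly $\varphi(Z)\le1$. The choice $P=\emptyset$ gives
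\begin{equation}\label{eq:top}
\varphi([n])\ge R-\delta .
\end{equation}
Let $Z$ be any copy of some $Z_{h'+1}$ occurring in the recursive construction, and let $Z^1,\dots,Z^\ell$ be the copies of $Z_{h'}$ from which it was formed. Write $\varphi=\varphi(Z)$ and $\psi=\max_j\varphi(Z^j)$. We prove that
\begin{equation}\label{eq:contract}
\varphi\le\big(1-(c+1)\delta\big)\psi .
\end{equation}
The factor lies in $(0,1)$ by \eqref{eq:delta}. Applying \eqref{eq:contract} at all $h$ levels and using \eqref{eq:top} then proves the theorem.

Let $P$ have a distribution attaining $\varphi(Z)$. We choose $v_j\in Z^j$ one at a time, and define the nonrandom sets and numbers
\[
M_0=[n],\qquad M_j=M_{j-1}\cap B_{v_j},\qquad m_j=\Ex\,g(M_j\mid P).
\]
Suppose that $M=M_{j-1}$ has been defined. The random set $P\cup M$ is a candidate in the definition of $\varphi(Z^j)$. Hence some $v=v_j\in Z^j$ satisfies $\Ex f(v,P\cup M)\le\psi$. Since $v\in Z$, we also have $\Ex f(v,P)\ge\varphi$. Subtracting, and using $g([n]\mid P)-g([n]\mid P\cup M)=g(M\mid P)$, we obtain
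\begin{equation}\label{eq:lower}
\Ex\big[g(v\mid B_v\cup P)-g(v\mid B_v\cup P\cup M)\big]\ge\delta m_{j-1}-(\psi-\varphi).
\end{equation}
On the other hand, for every $P$,
\begin{align}
g(v\mid B_v\cup P)-g(v\mid B_v\cup P\cup M)
&=g(M\mid B_v\cup P)-g(M\mid B_v\cup P\cup\{v\})\nonumber\\
&\le g\big(M\mid (M\cap B_v)\cup P\big)\nonumber\\
&=g(M\mid P)-g(M\cap B_v\mid P).\label{eq:upper}
\end{align}
Together, \eqref{eq:lower} and \eqref{eq:upper} give $m_j\le(1-\delta)m_{j-1}+(\psi-\varphi)$. After $\ell$ steps, \eqref{eq:delta} yields
\begin{equation}\label{eq:mupper}
m_\ell\le(c+1)\delta\,m_0+\frac{1-(c+1)\delta}{\delta}\,(\psi-\varphi).
\end{equation}

Now consider the messages $w_0,\dots,w_c\in Z$ that were added for $(v_1,\dots,v_\ell)$. They all belong to $M_\ell$, and $B_{w_s}$ contains $w_{s+1},\dots,w_c$. By the chain rule,
\[
\sum_{s=0}^cg(w_s\mid B_{w_s}\cup P)\le\sum_{s=0}^cg\big(w_s\mid\{w_{s+1},\dots,w_c\}\cup P\big)\le g(M_\ell\mid P).
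\]
By the choice of $P$, each term on the left has expectation at least $\varphi+\delta m_0$. Thus $m_\ell\ge(c+1)(\varphi+\delta m_0)$. Comparing with \eqref{eq:mupper}, the terms in $m_0$ cancel and leave
\[
(c+1)\delta\,\varphi\le\big(1-(c+1)\delta\big)(\psi-\varphi),
\]
which is \eqref{eq:contract}.
\end{IEEEproof}

\section{Capacity Results}\label{sec:capacity}

\subsection{The Guaranteed Capacity}

Corollary~\ref{cor:sym} and Theorem~\ref{thm:outer} together give our main result.

\begin{theorem}\label{thm:main}
For all integers $0\le c<k$,
\[
\inf_{\Pc(k,c)}\Csym=\delta(k,c).
\]
The infimum is unchanged if $\Csym$ is replaced by the linear symmetric capacity over any finite field, or by the bound of Proposition~\ref{prop:pm}. It is also unchanged if only the trivial grouping is allowed.
\end{theorem}

Thus neither nonlinear codes nor non-Shannon inequalities affect the worst case in any of these classes. The factor in Corollary~\ref{cor:dist} is best possible, and the estimate in Remark~\ref{rem:lll} is asymptotically tight.

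We have $\delta(k,k-1)=1/(k+1)$. Taking logarithms in \eqref{eq:delta} gives
\[
\delta(k,c)=(1+o(1))\,\frac1k\ln\frac{k}{c+1}\qquad\text{as }\frac{k}{c+1}\to\infty .
\]
Table~\ref{tab:values} lists some values.

\begin{table}[h]
\centering
\caption{The guaranteed symmetric capacity and the zero-forcing rate}\label{tab:values}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$&2&3&4&5&10&100\\ \hline
$\delta(k,0)$&0.382&0.318&0.276&0.245&0.165&0.0334\\ \hline
$\delta(k,1)$&0.333&0.268&0.229&0.202&0.135&0.0285\\ \hline
$1/(k+1)$&0.333&0.250&0.200&0.167&0.091&0.0099\\ \hline
\end{tabular}
\end{table}

For linear codes, the same answer holds when the interference is bounded at each receiver, which is the setting of \cite{SJ}.

\begin{corollary}\label{cor:reverse}
Among problems with no acyclic triple and with $|B_i|\le k$ for all $i$, the infimum of the linear symmetric capacity over any finite field is $\delta(k,0)$.
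\end{corollary}

\begin{IEEEproof}
The \emph{reverse} of a problem has interfering sets $B'_j=\{i:j\in B_i\}$. Replacing $(G_i,H_i)$ by $(H_i^{\mathsf T},G_i^{\mathsf T})$ in \eqref{eq:linear} shows that reversal preserves the linear capacity region. It also preserves the absence of acyclic triples. By Remark~\ref{rem:triple}, the problems in question are exactly the reverses of those that lie in $\Pc(k,0)$ under the trivial grouping. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{corollary}\label{cor:golden}
Suppose that each message is lacked by at most two receivers, or that each receiver lacks at most two messages. If there is an acyclic triple, then $\Csym=1/3$. Otherwise,
\[
\Csym\ge\frac{3-\sqrt5}{2}.
\]
This constant is best possible for all codes under the first hypothesis, and for linear codes under the second.
\end{corollary}

\begin{IEEEproof}
The problem or its reverse is in $\Pc(2,1)$, so $\Csym\ge\delta(2,1)=1/3$. The rest follows from Remark~\ref{rem:triple}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:reverse}.
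\end{IEEEproof}

The values $1/2$, $2/5$, and $5/13$ mentioned in Section~\ref{sec:intro} are continued fraction convergents of this constant.

\subsection{A Family in Which the Extremal Value Is Typical}

The value $\delta(k,0)$ is not confined to recursively built problems. It is the asymptotic capacity of almost all problems in Example~\ref{ex:family}, and short linear codes cannot approach it there. We say that a linear code has \emph{block length at most $t$} if $t_i\le t$ for all $i$. Some $t_i$ may be zero.

\begin{theorem}\label{thm:typical}
Fix $k\ge2$, $t\ge1$, and $\epsilon>0$, and let $H$ be a uniformly random graph on $m$ vertices. With probability tending to one as $m\to\infty$, the problem $\Qc_k(H)$ has both of the following properties.
\begin{enumerate}
\item[(a)] $\delta(k,0)\le\Csym\le\delta(k,0)+\epsilon$.
\item[(b)] Time sharing among linear codes of block length at most $t$, over arbitrary and possibly different finite fields, achieves symmetric rate at most $1/(k+1)+\epsilon$.
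\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The lower bound in (a) is Corollary~\ref{cor:sym}. For the upper bound, take $c=0$ and choose $h$ with $(1-\delta(k,0))^h\le\epsilon$. With probability tending to one, $H$ contains an induced copy of the conflict graph of $Z_h$. Identifying that graph with its copy, the messages $(j,L_j)$, $j\in Z_h$, induce a subproblem of $\Qc_k(H)$ isomorphic to $Z_h$. Passing to an induced subproblem cannot decrease the symmetric capacity, so Theorem~\ref{thm:outer} applies. Part (b) is proved in Appendix~\ref{app:short}.
\end{IEEEproof}

Already for $t=1$, part (b) covers minrank codes \cite{BBJK}, fractional clique covering, and fractional partial clique covering. On these problems they all fall short of capacity by a factor of at least $(1-o(1))\ln k$ as $k\to\infty$.

\section{Conclusion}\label{sec:conclusion}

We determined the exact symmetric capacity that is guaranteed by the number of receivers lacking each message together with the vertex cover number of their conflicts. The inner bound applies to every centralized or distributed problem, and the outer bound shows that no code improves on it throughout any class $\Pc(k,c)$. These results do not give the capacity of every individual problem, and several questions remain.

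The converse in Corollary~\ref{cor:reverse} is proved only for linear codes, because it relies on transposition. We do not know whether nonlinear codes guarantee more than $\delta(k,0)$ when the bound is placed on $|B_i|$.

We also do not know the guaranteed capacity when acyclic sets of size four, rather than three, are forbidden, since this condition does not bound $c$. A related question is whether Theorem~\ref{thm:inner} is optimal in the worst case for other prescribed shapes of $\Gamma[L_j]$, such as a four-cycle.

Our codes have length exponential in the size of the conflict graph, and we have not tried to shorten them. Theorem~\ref{thm:typical} shows that, for linear codes, the block length cannot be bounded in terms of $k$ alone.

Finally, the random problems of Theorem~\ref{thm:typical} differ from those with a uniformly random side information graph. For the latter, the order of the best scalar linear rate is known \cite{GRW}, but our methods do not determine the capacity.

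\appendices

\section{Proof of Lemma~\ref{lem:generic}}\label{app:generic}

Since $r$ is nondecreasing, we may assume that $r(L)<1$. Fix a multiple $d$ of $d_0$, a finite field $\F=\F_Q$ of characteristic $p$, and a number $0<y<\min\{\lambda_a,1-r(L)\}$.

\emph{Step 1: A random span favors no subspace.} Choose the matrices $M_b$, $b\in L$, independently and uniformly over $\F$. Let $W=U_L\subseteq E$ and $\omega=\Ex\rel{W}$. By (G1), $\omega\le r(L)$, so $y<1-\omega$. We claim that
\begin{equation}\label{eq:even}
\Ex\dim(X\cap W)\le\omega\dim X\qquad\text{for every subspace }X\subseteq E .
\end{equation}
The function $\theta(X)=\Ex\dim(X\cap W)-\omega\dim X$ satisfies
\[
\theta(X+X')+\theta(X\cap X')\ge\theta(X)+\theta(X').
\]
The sum of two maximizers is therefore a maximizer, and there is a unique largest maximizer $X^*$. The group $\prod_{e\in\Ec}\mathrm{GL}_d(\F)$ acts on $E$. Each of its elements acts on a placement by multiplying every $M_b$ by a fixed invertible matrix, so it preserves the distribution of $W$. Hence $X^*$ is invariant under this group. Invertible matrices span all $d\times d$ matrices, so the group spans all linear maps on $E$. Thus $X^*$ is $0$ or $E$. Since $\theta$ vanishes at both, \eqref{eq:even} follows.

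\emph{Step 2: A larger placement for $L$.} Let $m$ be divisible, for every $b\in L$, by the number of possible matrices $M_b$. List matrices $M_b(1),\dots,M_b(m)$ so that each possible matrix occurs equally often, and let $U_b(1),\dots,U_b(m)\subseteq E$ be the corresponding subspaces. Replace each factor $\F^d$ by $\F^d\otimes\F^m$. The new ambient space is a direct sum of copies of $E$ indexed by $s\in[m]^{\Ec}$. Define
\[
U'_b=\bigoplus_sU_b(s_{ab}),\qquad b\in L,
\]
where $s_{ab}$ is the coordinate of $s$ at the edge $\{a,b\}$. This edge belongs to $\Ec_b$, so $U'_b$ is admissible in a placement of size $dm$. Moreover,
\[
U'_L=\bigoplus_sW(s),\qquad W(s)=\sum_{b\in L}U_b(s_{ab}).
\]
For uniform $s$, the subspace $W(s)$ has the distribution of $W$, so $\rel{U'_L}=\omega$. It depends only on the coordinates of $s$ in $\Ec_a$. We therefore let $s$ range over $\Sigma=[m]^{\Ec_a}$ from now on. The other coordinates contribute only a common tensor factor.

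\emph{Step 3: A random linear code for $a$.} Let $\kappa=\lfloor y|\Sigma|\rfloor$, and choose $\gamma_{s,i}\in\F$ independently and uniformly for $s\in\Sigma$ and $i\in[\kappa]$. Let $U'_a$ be the image of the map
\[
E^\kappa\to\bigoplus_{s\in\Sigma}E,\qquad z\mapsto\Big(\sum_{i=1}^\kappa\gamma_{s,i}z_i\Big)_{s\in\Sigma}.
\]
This image is the tensor product of $E$ with a subspace of $\F^\Sigma$ of dimension at most $\kappa$. It is therefore admissible for $a$.

Call a nonzero $z$ bad if its image lies in $\bigoplus_sW(s)$. Suppose that $z_1,\dots,z_\kappa$ span $X\ne0$. The coordinates of the image are then independent and uniform on $X$. By \eqref{eq:even}, the probability that $z$ is bad is
\[
\prod_{s\in\Sigma}Q^{\dim(X\cap W(s))-\dim X}\le Q^{-|\Sigma|(1-\omega)\dim X}.
\]
At most $Q^{\kappa\dim X}$ tuples span $X$. The expected number of bad tuples is thus at most $Q^{-|\Sigma|(1-\omega-y)}$ times the number of subspaces of $E$. This tends to zero as $m\to\infty$.

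For large $m$ we can therefore choose $\gamma$ with no bad tuple. The map is then injective and $U'_a\cap U'_L=0$. Give every other group the zero subspace. By (G1),
\[
r(L\cup\{a\})\ge\omega+\kappa/|\Sigma| .
\]
Let $m\to\infty$, so that $\kappa/|\Sigma|\to y$. Then let $Q\to\infty$, so that $\omega\to r_d(L)$ by (G2). Taking the supremum over $d$ and $y$ proves the lemma.

\section{Proof of Theorem~\ref{thm:typical}(b)}\label{app:short}

By Chernoff's inequality and a union bound, the graph $H$ has the following property with probability tending to one.
\begin{enumerate}
\item[(H)] For every $j\le k$, every tuple $s$ of $j$ distinct vertices, and every prescribed pattern of adjacency to $s$, the number of vertices outside $s$ with that pattern is $(2^{-j}+o(1))m$.
\end{enumerate}
Assume (H). All $o(1)$ terms below are uniform in the field and in the subspaces.

\begin{lemma}\label{lem:mix}
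Fix $D$ and a labeled graph $F$ on $\ell\le k+1$ vertices. Let $X$ and $U_a$, $a\in V(H)$, be subspaces of a $D$-dimensional space over any field. The average of $\dim(X+U_{a_1}+\dots+U_{a_\ell})$ over the induced copies $(a_1,\dots,a_\ell)$ of $F$ in $H$ differs by $o(1)$ from its average over $V(H)^\ell$.
\end{lemma}

\begin{IEEEproof}
For a subspace $X'$ and an integer $0\le i<D$, let
\[
Y(X',i)=\{a:\dim(X'+U_a)-\dim X'\le i\}.
\]
Choose $D\times D$ matrices $M_a$ with column space $U_a$, and a matrix $\Pi$ with kernel $X'$. Then $a\in Y(X',i)$ if and only if all minors of $\Pi M_a$ of order $i+1$ vanish. By the Cauchy--Binet formula, these are homogeneous linear conditions on the vector of all minors of $M_a$, which has at most $4^D$ entries. The vectors of a shattered set of vertices must be linearly independent, so the family of all sets $Y(X',i)$ has VC dimension at most $4^D$. By the packing bound for such families \cite{Haussler}, for every $\eta>0$ there is a list of sets, of length bounded in terms of $D$ and $\eta$, such that each $Y(X',i)$ differs from a listed set in at most $\eta m$ vertices.

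We use induction on $\ell$, the case $\ell=1$ being trivial. For $s\in V(H)^{\ell-1}$, let $N(s)$ be the set of vertices outside $s$ whose adjacency to $s$ is that of the last vertex of $F$. Fix $Y\subseteq V(H)$ and choose $s$ uniformly. By (H) for $j=1$ and $j=2$, the quantity $|N(s)\cap Y|$ has mean $2^{1-\ell}|Y|+o(m)$ and variance $o(m^2)$, uniformly in $Y$. Apply Chebyshev's inequality to each listed set, and then let $\eta$ tend to zero slowly. It follows that all but $o(m^{\ell-1})$ tuples $s$ satisfy
\[
\frac{|N(s)\cap Y(X',i)|}{|N(s)|}=\frac{|Y(X',i)|}{m}+o(1)\qquad\text{for all }X'\text{ and }i .
\]
For such $s$, take $X'=X+\sum_{b\in s}U_b$. The averages of $\dim(X'+U_a)$ over $a\in N(s)$ and over $a\in V(H)$ then differ by $o(1)$.

By (H), the first $\ell-1$ vertices of a uniformly random induced copy of $F$ are asymptotically uniform over the induced copies of the corresponding smaller graph. These copies form a constant fraction of all tuples. We may therefore replace the last vertex by an independent uniform vertex $a$ at a cost of $o(1)$. Now condition on $a$, and apply the induction hypothesis with $X+U_a$ in place of $X$.
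\end{IEEEproof}

Let $\nu$ be the uniform distribution on the messages $(a,S)$ with $|S|=k$. We show that every linear code of block length at most $t$ has $\nu$-average rate at most $1/(k+1)+o(1)$. Time sharing preserves this bound, so (b) follows.

If the code has length $D\ge(k+1)t$, every rate is at most $1/(k+1)$. Suppose that $D<(k+1)t$. Let $U_a$ be the span of the rows of all decoding matrices $H_{(a,S)}$ in group $a$. By \eqref{eq:linear}, right multiplication by $G_{(a,S)}$ annihilates $U_S$ and has rank $t_{(a,S)}$ on $U_a$. Hence
\[
t_{(a,S)}\le\dim(U_a+U_S)-\dim U_S .
\]
After $S$ is ordered at random, $(a,S)$ is a uniformly random induced star under $\nu$. By (H), the tuple $S$ is asymptotically uniform over the independent $k$-tuples. Applying Lemma~\ref{lem:mix} to both terms gives
\[
\Ex_\nu\,t_{(a,S)}\le e_{k+1}-e_k+o(1),
\]
where $e_j$ is the expected dimension of the sum of $j$ independent uniformly chosen subspaces $U_a$. By submodularity, the increments $e_j-e_{j-1}$ are nonincreasing, and the first $k+1$ of them sum to at most $D$. Thus $e_{k+1}-e_k\le D/(k+1)$, which completes the proof.

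\end{document}
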